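\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Qab}{\QQ^{\mathrm{ab}}}
\newcommand{\Acal}{{\mathcal A}}

\begin{document}

\title[Lehmer's Conjecture and Multiplicative Structure Modulo $m$]
{Lehmer's Conjecture for Polynomials Whose Roots Have Multiplicative
Structure Modulo $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\ZZ[X]$ be monic with no cyclotomic factor. Silverman showed
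that if $1+X+\cdots+X^{n-1}$ divides $f$ modulo $m$, where
$n\ge\max\{2,\e\deg f\}$, then the logarithmic Mahler measure of $f$ is
at least $C_\e\log m$, with $C_\e$ of order $\e/\log(2/\e)$. We prove
this with $C_\e=\e/80$. We extend the theorem to divisors of
$(X^n-1)^r$, uniformly in $r$, thereby combining it with a theorem of
Samuels as Silverman proposed. We also prove Lehmer's conjecture for
polynomials whose roots modulo some prime have large multiplicative
energy, so that the group of $n$th roots of unity may be replaced by any
approximate subgroup. Finally, we treat divisors of the form $G(X^k)$,
for which our leading constant is best possible.
\end{abstract}

\maketitle

\section*{Introduction}

Write $h$ for the absolute logarithmic height on $\Qbar$. The Mahler
measure of a monic polynomial $f\in\ZZ[X]$ of degree $D$ is given by
\[
  \log M(f)=\sum_{f(\a)=0}h(\a),
\]
the roots being counted with multiplicity. Lehmer's
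conjecture~\cite{Leh} predicts that this sum is either zero or larger
than a positive absolute constant. Up to the constant, the strongest
general estimate is still Dobrowolski's~\cite{Dob}, of order
$(\log\log D/\log D)^3$.

Borwein, Dobrowolski and Mossinghoff~\cite{BDM} proved the conjecture
for polynomials without cyclotomic factors that are congruent modulo
some $m\ge2$ to
\[
  \Psi_n(X)=1+X+\cdots+X^{n-1};
\]
see~\cite{DM} for better constants and~\cite{JT} for other congruence
patterns. Silverman found that a large factor $\Psi_n$ modulo $m$ is
enough.

\begin{theorem}[Silverman \cite{Sil}]\label{thm:sil}
For each $0<\e\le1$ there is a $C_\e>0$ for which the following holds.
Let $f\in\ZZ[X]$ be monic of degree $D$ with no cyclotomic factor. If
$\Psi_n$ divides $f$ in $(\ZZ/m\ZZ)[X]$, where $m\ge2$ and
$n\ge\max\{\e D,2\}$, then $\log M(f)\ge C_\e\log m$.
\end{theorem}

Silverman's $C_\e$ has order $\e/\log(2/\e)$, and we know of no later
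improvement. Our first result removes the logarithm. Say that two
polynomials have a \emph{common factor of degree $s$ modulo $m$} if some
monic polynomial of degree $s$ divides both in $(\ZZ/m\ZZ)[X]$.
Throughout, $m\ge2$ and $s\ge1$.

\begin{theorem}\label{thm:linear}
Let $f\in\ZZ[X]$ be monic of degree $D$ with no cyclotomic factor. If
$f$ and $X^n-1$ have a common factor of degree $s$ modulo $m$, then
\[
  \log M(f)\ge\frac1{20}\cdot\frac{s^2}{nD}\log m .
\]
In particular, Theorem~\ref{thm:sil} holds with $C_\e=\e/80$. For any
$\eta>0$, the constant $\frac1{20}$ may be replaced by $\frac12-\eta$
when $s/D$ is sufficiently small in terms of $\eta$ alone.
\end{theorem}

Samuels~\cite{Sam} studied polynomials congruent to $(X^n-1)^r$ modulo
$m$. In the introduction to~\cite{Sil}, Silverman proposed finding a
result that covers both this class and his own. The next theorem does
so.

\begin{theorem}\label{thm:power}
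There is an absolute constant $c_1>0$ such that if $f\in\ZZ[X]$ is monic
of degree $D$ with no cyclotomic factor, and if $f$ and $(X^n-1)^r$ have
a common factor of degree $s$ modulo $m$, then
\[
  \log M(f)\ge c_1\frac{s^4}{nrD^3}\log m .
\]
\end{theorem}

This is new even when $f\equiv(X^n-1)^r\pmod m$. For a root $\a$ of such
an $f$ that is not a root of unity, the bound
of~\cite[Theorem~4.1]{Sam}, valid for all $m$, is
$h(\a)\ge0.228/(n2^r)$. Proposition~\ref{prop:near1} gives
$h(\a)\ge c_1(\log m)/(nr)$.

Our third result shows that no comparison with a cyclotomic polynomial
is needed. It suffices that the roots of $f$ modulo a prime $p$ satisfy
many multiplicative relations. Let $r(x)$ be the multiplicity of
$x\in\bar\FF_p$ as a root of $f$ modulo $p$, and set
\[
  E_p(f)=\sum_{x_1x_2=x_3x_4}
  \frac{r(x_1)r(x_2)r(x_3)r(x_4)}{\max_i r(x_i)},
\]
where each $x_i$ runs over the set of nonzero roots. When these roots
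are simple, $E_p(f)$ is their usual multiplicative energy.

\begin{theorem}\label{thm:energy}
There is an absolute constant $c_2>0$ such that every monic $f\in\ZZ[X]$
of degree $D\ge1$ with no cyclotomic factor satisfies
\[
  \log M(f)\ge c_2\frac{E_p(f)}{D^3}\qquad\text{for every prime $p$.}
\]
In particular, if the roots of $f$ modulo $p$ include a set
$S\subset\bar\FF_p^*$ with $|S|\ge\e D$ and $|S\cdot S|\le K|S|$, then
$\log M(f)\ge c_2\e^3/K$.
\end{theorem}

For instance, Lehmer's conjecture holds for the polynomials without
cyclotomic factors that are divisible, modulo some prime, by $X^n-a$ or
by $(X-a)(X-aq)\cdots(X-aq^{n-1})$, where $n\ge\e D$ and $a,q$ are
arbitrary nonzero residues.

In Section~\ref{sec:other} we consider divisors $G(X^k)$ with $G$
arbitrary. The constant $\frac12$ appears there again, and in that class
it is best possible.

\begin{remark}
We do not determine the best constant in Theorem~\ref{thm:sil}.
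Proposition~\ref{prop:best} shows that it is at most $\e^{1/2+o(1)}$,
and that Lehmer's conjecture would make $\frac12$ the correct exponent.
Nor do we obtain a lower bound for $\log M(f)$ that is independent of
$\e$. Applied to $f=g(X^2)$ with $m=|g(1)|$, such a bound would prove
Lehmer's conjecture for every irreducible $g$ with $|g(1)|\ge2$.
\end{remark}

\begin{remark}
The method of~\cite{Sil} measures the $p$-adic distance from the numbers
$\a^n$ to $1$. We also measure their distances from one another. This
use of the discriminant goes back to Mahler~\cite{Mah} and
Bombieri--Zannier~\cite{BZ}. Dixit and Kala~\cite{DK} apply it to
Lehmer's problem for numbers with many conjugates in a fixed local
field. In degree $d$ it has an error term of size $(\log d)/d$, which is
too large for Theorems~\ref{thm:power} and~\ref{thm:energy}. The main
new step is to apply it to products of two conjugates. Additive
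combinatorics then makes the error so small that it is absorbed by the
relative Dobrowolski bound of Amoroso and Zannier~\cite{AZ}.
\end{remark}

\section{The Divisibility Condition in Terms of Valuations}
\label{sec:val}

Fix an embedding $\Qbar\subset\CC$ and, for each prime $p$, a valuation
$v_p$ on $\Qbar$ with $v_p(p)=1$. Constants implied by $\ll$, $\gg$ and
$\asymp$ are absolute. We call an algebraic number \emph{nontorsion} if
it is neither zero nor a root of unity.

\begin{definition}
For an algebraic integer $x$, let
\[
  u_m(x)=\frac1{\log m}\sum_{p\mid m}\min\{v_p(x),v_p(m)\}\log p
  \in[0,1].
\]
\end{definition}

The next lemma is a truncated form of the resultant divisibility used
in~\cite{BDM,Sil}. The truncation shows that many different roots must
contribute to the resultant.

\begin{lemma}\label{lem:common}
Let $f,F\in\ZZ[X]$, with $f$ monic, have a common factor of degree $s$
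modulo $m$. Then for every $p\mid m$,
\[
  \sum_{f(\a)=0}\min\{v_p(F(\a)),v_p(m)\}\ge s\,v_p(m).
\]
Consequently $\sum_{f(\a)=0}u_m(F(\a))\ge s$.
\end{lemma}

\begin{proof}
Lift the common factor to a monic $g\in\ZZ[X]$ and write $f=gA+mB$. Let
$T$ be an indeterminate. The ring $\ZZ[T,X]/(g+mT)$ is free of rank $s$
over $\ZZ[T]$, and in it $f=m(B-TA)$. So the determinant of
multiplication by $f$ lies in $m^s\ZZ[T]$. This determinant is the
resultant $\pm\prod_\a(g(\a)+mT)$. Gauss's lemma for $v_p$ now gives the
inequality with $g$ in place of $F$. It remains to note that
$v_p(F(\a))\ge\min\{v_p(g(\a)),v_p(m)\}$.
\end{proof}

\begin{definition}
A \emph{distribution} is a Galois-invariant probability measure $\mu$ on
a finite set of nonzero algebraic integers. We put
\begin{gather*}
  h(\mu)=\sum_x\mu(x)h(x),\qquad \kappa(\mu)=\sum_x\mu(x)^2,\\
  I_p(\mu)=\sum_{x\ne y}\mu(x)\mu(y)v_p(x-y)\ge0 .
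\end{gather*}
\end{definition}

We need a weighted version of Mahler's discriminant inequality.
Estimates of this type are familiar from quantitative
equidistribution~\cite{FRL}. A proof is given in
Section~\ref{sec:proof}.

\begin{proposition}\label{prop:disc}
Every distribution $\mu$ satisfies
\[
  \sum_pI_p(\mu)\log p\le2h(\mu)+\kappa(\mu)\log\frac5{\kappa(\mu)} .
\]
\end{proposition}

We also use Silverman's Fej\'er kernel bound, in the following form.

\begin{lemma}\label{lem:fejer}
Let $F\in\ZZ[X]$ be monic of degree $d$ with no cyclotomic factor, let
$H=d^{-1}\log M(F)$, and let $0<t\le d^{-1}\log|F(1)|$. Then
\begin{align*}
  H&\ge\frac{t^2}{12+2t}\ge\frac t{3602}&&\text{if $t\ge1/300$,}\\
  H&\ge\frac{t^2}{3\log(1/t)}\ge t^3&&\text{if $t<1/300$.}
\end{align*}
\end{lemma}

\begin{proof}
The main theorem of~\cite[\S2]{Sil}, with $n=1$ and $m=|F(1)|$, summed
over the irreducible factors of $F$, gives
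\[
  H\ge\frac3{J+2}\left(t-\frac{\log(J/2+1)+1}J\right)
  \qquad\text{for all integers $J\ge1$.}
\]
If $L>0$ satisfies $L/t+3/2\le e^{L-1}$, then $J=\lceil2L/t\rceil$
yields $H\ge3t^2/(4L+6t)$. Take $L=9$ in the first case and
$L=2\log(1/t)$ in the second.
\end{proof}

\section{A Height Bound That Is Linear in $\e$}
\label{sec:linear}

If a polynomial of low degree is $p$-adically small at many points, then
those points are close to one another. This leads to the following
estimate.

\begin{proposition}\label{prop:two}
Let $\Acal$ be a Galois-stable set of $d$ nonzero algebraic integers,
let $G\in\ZZ[X]$ be monic of degree $N\ge1$, and suppose that
$0\le\theta\le d^{-1}\sum_{x\in\Acal}u_m(G(x))$. Then
\[
  \frac2d\sum_{x\in\Acal}h(x)\ge
  \frac{\theta^2}N\log m-\frac{\log(5dm)}d .
\]
\end{proposition}

\begin{proof}
Fix $p\mid m$, put $v=v_p/v_p(m)$, and write
$G=\prod_{j=1}^N(X-\xi_j)$. For an algebraic integer $x$, let $\rho(x)$
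be the least $\rho$ with
\[
  \sum_{i=1}^N\min\{\rho,v(x-\xi_i)\}=1,
\]
and let $\rho(x)=\infty$ if there is none. Put $\rho_j=\rho(\xi_j)$, so
$\rho_j\le1$. If $v(x-\xi_j)\ge\rho_j$, then
$\min\{\rho_j,v(x-\xi_i)\}=\min\{\rho_j,v(\xi_j-\xi_i)\}$ for every $i$,
and hence $\rho(x)\le\rho_j$. Therefore
\begin{equation}\label{eq:pot}
\begin{aligned}
  \min\{1,v(G(x))\}&=\sum_j\min\{\rho(x),v(x-\xi_j)\}\\
  &\le\sum_j\min\{\rho_j,v(x-\xi_j)\}.
\end{aligned}
\end{equation}

On formal real combinations of symbols $[x,\rho]$ with $0\le\rho\le1$,
define a bilinear form by
\begin{align*}
  \langle[x,\rho],[y,\rho']\rangle&=\min\{\rho,\rho',v(x-y)\}\\
  &=\int_0^1\mathbf 1_{\tau\le\rho}\,\mathbf 1_{\tau\le\rho'}\,
  \mathbf 1_{v(x-y)\ge\tau}\,d\tau .
\end{align*}
It is positive semidefinite, because $v(x-y)\ge\tau$ is an equivalence
relation for each $\tau$. Let
\[
  A=\frac1d\sum_{x\in\Acal}[x,1],\quad
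  B=\sum_j[\xi_j,\rho_j],\quad
  \theta_p=\frac1d\sum_{x\in\Acal}\min\{1,v(G(x))\}.
\]
Then $\langle A,B\rangle\ge\theta_p$ by~\eqref{eq:pot}, and
$\langle B,B\rangle\le N$ by the definition of the $\rho_j$. The
Cauchy--Schwarz inequality gives $\langle A,A\rangle\ge\theta_p^2/N$.
The diagonal terms of $\langle A,A\rangle$ sum to $1/d$, so the uniform
distribution $\mu$ on $\Acal$ satisfies
\[
  I_p(\mu)\ge v_p(m)\left(\frac{\theta_p^2}N-\frac1d\right).
\]
The mean of the $\theta_p$ with weights $v_p(m)\log p/\log m$ is at
least $\theta$. By convexity,
$\sum_pI_p(\mu)\log p\ge(\theta^2/N-1/d)\log m$. Now apply
Proposition~\ref{prop:disc} with $\kappa(\mu)=1/d$.
\end{proof}

The error term matters only when $d$ is small in terms of $\theta$. In
that range we use Lemma~\ref{lem:fejer} and Voutier's form~\cite{Vou} of
Dobrowolski's theorem: a nontorsion algebraic number $\gamma$ of degree
$d_1\ge2$ satisfies
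\begin{equation}\label{eq:vou}
  d_1h(\gamma)>\frac14\left(\frac{\log\log d_1}{\log d_1}\right)^3 .
\end{equation}

\begin{lemma}\label{lem:irred}
Let $\a$ be a nontorsion algebraic integer with conjugates
$\a_1,\dots,\a_D$, and suppose that
\[
  0<\theta\le\min\biggl\{\frac nD,\
  \frac1D\sum_{i=1}^Du_m(\a_i^n-1)\biggr\}.
\]
Then $h(\a^n)\ge\frac1{20}\theta^2\log m$. For each $\eta>0$ there is a
$\theta_0(\eta)>0$ such that $\frac1{20}$ may be replaced by
$\frac12-\eta$ if $\theta\le\theta_0(\eta)$.
\end{lemma}

\begin{proof}
Put $\b=\a^n$, $d=[\QQ(\b):\QQ]$ and $t=\theta\log m$.
Lemma~\ref{lem:fejer} applies to the minimal polynomial of $\b$ with
this $t$ and with $H=h(\b)$. Since $m\ge2$, Proposition~\ref{prop:two}
with $G=X-1$ gives
\begin{equation}\label{eq:a}
  2h(\b)\ge\left(\theta^2-\frac{\log_2(10d)}d\right)\log m .
\end{equation}
Following Rausch~\cite{Rau}, let $\gamma$ be the norm of $\a$ from
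$\QQ(\a)$ to $\QQ(\b)$. It equals $\a^{D/d}$ times a root of unity. So
$\gamma$ is a nontorsion algebraic integer of some degree $d_1\le d$,
and $dh(\gamma)=Dh(\a)$. As $n\ge\theta D$, we obtain
\begin{equation}\label{eq:b}
  h(\b)\ge\theta Dh(\a)\ge\theta d_1h(\gamma).
\end{equation}

Suppose that $h(\b)<\theta t/20$. Then $t<1/300$, since otherwise
Lemma~\ref{lem:fejer} and $\theta\le1$ would give
\[
  \frac{h(\b)}{\theta t}\ge\frac{\log m}{12+2\log m}
  \ge\frac{\log2}{12+2\log2}>\frac1{20}.
\]
By~\eqref{eq:b}, $d_1h(\gamma)<t/20<1/6000$. A nontorsion algebraic
integer of degree at most $3$ has Mahler measure greater than $1.3$, so
$d_1\ge4$. Then \eqref{eq:vou} gives $\log\log d_1/\log d_1<0.09$, which
forces $\log d\ge\log d_1>40$. Using~\eqref{eq:vou} again, we find
$t>5/(\log d)^3$. Lemma~\ref{lem:fejer} says that $h(\b)\ge t^3$, so
\[
  \theta>20t^2>500/(\log d)^6 .
\]
For $\log d>40$ this implies $\log_2(10d)/d<\theta^2/2$. Hence
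\eqref{eq:a} gives $h(\b)\ge\theta t/4$, a contradiction.

For the second assertion we may assume that $h(\b)<\theta t/2$. If
$\theta\le1/2000$, then Lemma~\ref{lem:fejer} shows that $t<1/300$ and
$2t^2<\theta$. By~\eqref{eq:b}, $d_1h(\gamma)<t/2<\sqrt\theta$. It
follows as above that $d\to\infty$ as $\theta\to0$, uniformly in the
other data, and that $t>1/(2(\log d)^3)$ for small $\theta$. Thus
$\theta>1/(2(\log d)^6)$, so $\log_2(10d)/d=o(\theta^2)$. The assertion
follows from~\eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:linear}$]
Write $f=\prod f_i$ with $f_i$ monic and irreducible of degree $D_i$,
let $\a_i$ be a root of $f_i$, and set
\[
  \theta_i=\frac1{D_i}\min\biggl\{n,\sum_{f_i(\a)=0}u_m(\a^n-1)\biggr\}.
\]
Note that $\theta_i=0$ if $\a_i=0$. Lemma~\ref{lem:common} and the
inequality $s\le n$ give $\sum D_i\theta_i\ge s$. Put $\theta=s/D$. By
Lemma~\ref{lem:irred} and the inequality
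$\theta_i^2\ge2\theta\theta_i-\theta^2$, we have
\begin{equation}\label{eq:tangent}
  h(\a_i^n)\ge\lambda(2\theta\theta_i-\theta^2)\log m
\end{equation}
with $\lambda=\frac1{20}$. If $0<\eta<\frac12$ and
$\theta\le\theta_0(\eta)/20$, then \eqref{eq:tangent} also holds with
$\lambda=\frac12-\eta$. Indeed, either $\theta_i\le\theta_0(\eta)$, or
else $\theta_i^2/20\ge\theta\theta_i$. In both situations,
\[
  n\log M(f)=\sum_iD_ih(\a_i^n)
  \ge\lambda(2\theta s-D\theta^2)\log m=\lambda\frac{s^2}D\log m .
\]
Under the hypotheses of Theorem~\ref{thm:sil} we take $s=n-1\ge n/2$, so
that $s^2/(nD)\ge\e/4$.
\end{proof}

\section{Products of Two Conjugates}
\label{sec:products}

\begin{definition}
Let $\a$ be a nontorsion algebraic integer. We call $\a$
\emph{primitive} if its minimal polynomial is not a polynomial in $X^k$
for any $k\ge2$. We write $\mu_\a$ for the distribution of the product
of two independent, uniformly chosen conjugates of $\a$. Thus
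$\kappa(\mu_\a)$ is the proportion of quadruples of conjugates that
satisfy $\a_1\a_2=\a_3\a_4$.
\end{definition}

The aim of this section is the following inequality, which has no error
term.

\begin{proposition}\label{prop:key}
If $\a$ is a primitive nontorsion algebraic integer, then
\[
  \kappa(\mu_\a)+\sum_pI_p(\mu_\a)\log p\ll h(\a).
\]
\end{proposition}

The proof uses four known results. Let $r_3(N)$ be the largest size of a
subset of $\{1,\dots,N\}$ with no nonconstant three-term arithmetic
progression.

\begin{enumerate}
\item[(a)] (Balog--Szemer\'edi--Gowers, in the form of~\cite{RS}.) If a
finite subset $B$ of an abelian group has at least $|B|^3/K$ solutions
of $b_1+b_2=b_3+b_4$, then some $B'\subset B$ satisfies
$|B'|\gg K^{-1/2}|B|$ and $|B'-B'|\ll K^4|B'|$.
\item[(b)] (Ruzsa~\cite{Ruz}.) A set $B'$ of $N$ integers with no
nonconstant three-term progression has
$|B'-B'|\gg N(N/r_3(N))^{1/4}$.
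\item[(c)] (Kelley--Meka~\cite{KM}; see also~\cite{BS}.) We have
$r_3(N)\ll N\exp(-c(\log N)^{1/12})$ for an absolute $c>0$.
\item[(d)] (Amoroso--Zannier~\cite{AZ}.) If $\a$ is nontorsion and has
degree $\delta$ over the maximal abelian extension $\Qab$ of $\QQ$, then
$h(\a)\gg\delta^{-1}(\log2\delta)^{-13}$.
\end{enumerate}

Statement (b) also holds for subsets of $\ZZ^j$. To see this, apply a
homomorphism to $\ZZ$ that is injective on $B'+B'$.

\begin{lemma}\label{lem:sphere}
Let $\a$ be a nontorsion algebraic integer whose conjugates fall into
$b$ classes modulo roots of unity, and let $\kappa=\kappa(\mu_\a)$. Then
\[
  \kappa\log\frac5\kappa\ll\frac1{b(\log2b)^{13}} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the multiplicative group generated by the conjugates of
$\a$, taken modulo torsion and written additively. It is a lattice on
which the Galois group acts through a finite quotient, so it carries an
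invariant positive definite quadratic form. The image $B\subset\Gamma$
of the conjugates is a single orbit of size $b$. It therefore lies on a
sphere, and so contains no nonconstant three-term progression.
(Compare~\cite{Smy} on relations among conjugates.)

Write the number of solutions of $b_1+b_2=b_3+b_4$ in $B$ as $b^3/K$,
where $1\le K\le b$. The set $B'$ supplied by (a) has
$N=|B'|\gg b^{1/2}$. By (b) and (c),
\[
  K^4\gg\bigl(N/r_3(N)\bigr)^{1/4}
  \gg\exp\bigl(\tfrac c4(\log N)^{1/12}\bigr).
\]
In particular, $K\gg(\log2b)^{14}$.

All fibers of the map from the conjugates to $B$ have the same size, so
$\kappa\le1/(Kb)$. Since $x\log(5/x)$ increases on $(0,1]$, we get
$\kappa\log(5/\kappa)\le\log(5b^2)/(Kb)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop:key}$]
Let $P$ be the minimal polynomial of $\a$ over $\Qab$. Suppose that $P$
has roots $x$ and $\zeta x$, where $\zeta$ is a root of unity of order
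$k\ge2$. Then $P(\zeta X)\in\Qab[X]$ vanishes at $x$ and has the same
degree and the same nonzero constant term as $P$. Hence
$P(\zeta X)=P(X)$, and $P$ is a polynomial in $X^k$. The minimal
polynomial of $\a$ over $\QQ$ is a product of conjugates of $P$, so it
too is a polynomial in $X^k$. This contradicts primitivity.

The roots of $P$ are thus distinct modulo roots of unity. In the
notation of Lemma~\ref{lem:sphere}, this says that $\deg P\le b$. That
lemma and (d) give
\[
  \kappa\le\kappa\log(5/\kappa)\ll b^{-1}(\log2b)^{-13}\ll h(\a).
\]
Since $h(\mu_\a)\le2h(\a)$, Proposition~\ref{prop:disc} completes the
proof.
\end{proof}

\section{Height Bounds for Repeated Factors and for Approximate Subgroups}
\label{sec:main}

Theorem~\ref{thm:power} will follow from a bound for numbers that are
close to $1$ at several primes. The radii are allowed to be arbitrary
real numbers, which makes a reduction to the primitive case possible.

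\begin{proposition}\label{prop:near1}
There is an absolute constant $c_1>0$ with the following property. Let
$\b$ be a nontorsion algebraic integer with conjugates
$\b_1,\dots,\b_d$. For each $p$ in a finite set of primes, let
$\rho_p>0$ be real and put
\[
  \theta_p=\frac1d\sum_{i=1}^d
  \min\left\{1,\frac{v_p(\b_i-1)}{\rho_p}\right\}.
\]
Then $h(\b)\ge c_1\sum_p\theta_p^4\rho_p\log p$.
\end{proposition}

\begin{proof}
Write the minimal polynomial of $\b$ as $F(X^k)$ with $k$ maximal. Then
$\b^k$ is primitive, and the conjugates of $\b$ are all the $k$th roots
of the conjugates of $\b^k$. From
$v_p(x^k-1)=\sum_{\zeta^k=1}v_p(\zeta x-1)$ we get
\[
  \min\left\{1,\frac{v_p(x^k-1)}{k\rho_p}\right\}\ge
  \frac1k\sum_{\zeta^k=1}
  \min\left\{1,\frac{v_p(\zeta x-1)}{\rho_p}\right\}.
\]
So replacing $\b$ by $\b^k$ and each $\rho_p$ by $k\rho_p$ does not
decrease any $\theta_p$. As $h(\b^k)=kh(\b)$, we may assume that $\b$ is
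primitive.

Put $H=h(\b)$ and $\kappa=\kappa(\mu_\b)$. Fix $p$, and let
$w(x)=\min\{1,v_p(x-1)/\rho_p\}$. Any four conjugates $x_1,\dots,x_4$ of
$\b$ satisfy
\[
  v_p(x_1x_2-x_3x_4)\ge\min_iv_p(x_i-1)\ge\rho_p\prod_{i=1}^4w(x_i).
\]
We average this, discarding the quadruples with $x_1x_2=x_3x_4$, to
obtain $I_p(\mu_\b)\ge\rho_p(\theta_p^4-\kappa)$.
Proposition~\ref{prop:key} then gives
\[
  \sum_{\theta_p^4\ge2\kappa}\theta_p^4\rho_p\log p
  \le2\sum_pI_p(\mu_\b)\log p\ll H .
\]

For the other primes, let $t=\sum_p\theta_p\rho_p\log p$. This is at
most $d^{-1}\log\prod_i|\b_i-1|$, so Lemma~\ref{lem:fejer} gives
$t\ll\max\{H,H^{1/3}\}$. Also $\kappa\ll\min\{1,H\}$ by
Proposition~\ref{prop:key}. Hence
\begin{align*}
  \sum_{\theta_p^4<2\kappa}\theta_p^4\rho_p\log p
  &\le(2\kappa)^{3/4}t\\
  &\ll\min\{1,H\}^{3/4}\max\{H,H^{1/3}\}\le H .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:power}$]
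Write $f=\prod f_i$ with $f_i$ monic and irreducible of degree $D_i$,
and let $\a_i$ be a root of $f_i$. For $p\mid m$ put $\rho_p=v_p(m)/r$.
Let $\theta_{p,i}$ be the quantity $\theta_p$ of
Proposition~\ref{prop:near1} for $\b=\a_i^n$; it is zero if $\a_i=0$.
Lemma~\ref{lem:common} with $F=(X^n-1)^r$ says that
$\sum_iD_i\theta_{p,i}\ge s$. By convexity,
$\sum_iD_i\theta_{p,i}^4\ge s^4/D^3$. Therefore
\[
  n\log M(f)=\sum_iD_ih(\a_i^n)
  \ge c_1\frac{s^4}{D^3}\sum_{p\mid m}\rho_p\log p
  =c_1\frac{s^4\log m}{rD^3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:energy}$]
Suppose first that $f$ is the minimal polynomial of a primitive
nontorsion $\a$. Identify the residue field of $v_p$ with $\bar\FF_p$.
For $x\in\bar\FF_p^*$, let $\omega(x)$ be the root of unity of order
prime to $p$ that reduces to $x$. The map $\omega$ is multiplicative.
The coefficients of
\[
  f(X)-X^{r(0)}\prod_{x\ne0}(X-\omega(x))^{r(x)}
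\]
have positive valuation and lie in a field unramified at $p$, so their
valuations are at least $1$. Evaluating at a root $\a'$ of $f$ with
residue $x\ne0$, we find that
\[
  v_p(\a'-\omega(x))\ge1/r(x).
\]
Thus if $\a_1,\dots,\a_4$ are roots of $f$ whose residues satisfy
$x_1x_2=x_3x_4\ne0$, then
\[
  v_p(\a_1\a_2-\a_3\a_4)\ge1/\max_ir(x_i).
\]
The sum of the right side over all such quadruples is $E_p(f)$. The
quadruples with $\a_1\a_2=\a_3\a_4$ contribute at most
$\kappa(\mu_\a)D^4$ to this sum. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:en}
  \frac{E_p(f)}{D^4}\le\kappa(\mu_\a)+I_p(\mu_\a)
  \ll h(\a)=\frac{\log M(f)}D .
\end{equation}

Next suppose that $f=F(X^\ell)$ with $\ell$ prime. Then $M(f)=M(F)$, and
we claim that $E_p(f)=\ell^3E_p(F)$. If $\ell\ne p$, each quadruple for
$F$ lifts to $\ell^3$ quadruples for $f$, with unchanged multiplicities.
If $\ell=p$, each quadruple lifts uniquely, and all multiplicities are
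multiplied by $p$. So $E_p(f)/(\deg f)^3=E_p(F)/(\deg F)^3$. This proves
the theorem for all irreducible $f$, the case $f=X$ being trivial.

Now let $f=\prod f_i$ with $f_i$ monic and irreducible of degree $D_i$.
Choose a finite subgroup of $\bar\FF_p^*$ that contains the nonzero
roots of $f$. For a real function $\nu$ on this group, let
\[
  \|\nu\|^4=\sum_{x_1x_2=x_3x_4}\nu(x_1)\nu(x_2)\nu(x_3)\nu(x_4).
\]
Then $\|\nu\|$ is the $L^4$ norm of the Fourier transform of $\nu$, so it
satisfies the triangle inequality. It is also monotone on nonnegative
functions. For $0<\tau<1$, let $\nu_{f,\tau}(x)$ be $r(x)$ if
$r(x)<1/\tau$, and $0$ otherwise. Multiplicities in $f_i$ do not exceed
those in $f$, so
\[
  E_p(f)=\int_0^1\|\nu_{f,\tau}\|^4\,d\tau
  \qquad\text{and}\qquad
  0\le\nu_{f,\tau}\le\sum_i\nu_{f_i,\tau}.
\]
Minkowski's inequality, the irreducible case and H\"older's inequality
give
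\begin{align*}
  E_p(f)^{1/4}\le\sum_iE_p(f_i)^{1/4}
  &\ll\sum_iD_i^{3/4}(\log M(f_i))^{1/4}\\
  &\le D^{3/4}(\log M(f))^{1/4}.
\end{align*}
This is the first assertion. For the second, every term of $E_p(f)$ is
at least $1$, so the Cauchy--Schwarz inequality gives
$E_p(f)\ge|S|^4/|S\cdot S|\ge\e^3D^3/K$.
\end{proof}

\begin{remark}
Suppose that $f$ is irreducible of degree $D\ge2$ and that no quotient
of two distinct roots is a root of unity. Then $b=D$ in
Lemma~\ref{lem:sphere}, and the first inequality in~\eqref{eq:en}
combines with Proposition~\ref{prop:disc} to give
\[
  \log M(f)\ge\frac14\left(\frac{E_p(f)}{D^3}
  -O\bigl((\log D)^{-13}\bigr)\right)\log p .
\]
\end{remark}

\section{Other Divisors, and the Size of the Constants}
\label{sec:other}

Proposition~\ref{prop:two} also applies when $X^n-1$ is replaced by any
monic polynomial in $X^k$, whatever its coefficients. The resulting
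bound is useful when $k$ is large compared with $\log D$.

\begin{theorem}\label{thm:coset}
Let $f\in\ZZ[X]$ be monic of degree $D$, and suppose that the $k$th
powers of its $D$ roots are distinct and nonzero. Let $G\in\ZZ[X]$ be
monic of degree $N$. If $f$ and $G(X^k)$ have a common factor of degree
$s$ modulo $m$, then
\[
  \log M(f)\ge\frac12\cdot\frac{s^2}{kND}\log m-\frac{\log(5Dm)}{2k}.
\]
The leading constant $\frac12$ cannot be increased, even for linear $G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:common}, we may apply Proposition~\ref{prop:two} to
the set of $k$th powers of the roots with $\theta=s/D$. This is the
stated inequality.

For sharpness, let $d,k\ge2$, let $T\ge2$ be even, and put
\[
  U=Y^d-T,\quad V=TY^d-Y+1,\quad a=T^2+1,\quad m=a^d-T .
\]
Then $U(a)=m$ and $V(a)=Tm$. Hence $X^k-a$ divides
\[
  f=XU(X^k)+2V(X^k)=X^{dk+1}+2TX^{dk}-2X^k-TX+2
\]
modulo $m$. This polynomial is Eisenstein at $2$. A root $\a$ satisfies
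$\a=-2V(\a^k)/U(\a^k)$, so the $k$th powers of the roots are distinct.
We have $M(f)\le3T+5$ and $m\ge T^{2d}$, so
\[
  \limsup_{T\to\infty}\frac{\log M(f)}{\log m}\le\frac1{2d}.
\]
If the theorem held with leading constant $\lambda$, we would get
$\lambda k/(dk+1)-1/(2k)\le1/(2d)$. Letting $k\to\infty$ gives
$\lambda\le\frac12$.
\end{proof}

\begin{example}
Let $f$ be monic and irreducible, with no quotient of two distinct roots
a root of unity. Suppose that the $n$th cyclotomic polynomial $\Phi_n$
divides $f$ modulo $m$, and that $\varphi(n)\ge\e D$. We claim that
\[
  \log M(f)\ge(\e/2-o(1))\log m\qquad
  \text{as $D\to\infty$ with $\e$ fixed,}
\]
even though $n/D$ may be unbounded. Let $n_0$ be the product of the
primes $\ell\mid n$ with $\ell\le\frac13\log n$. Then
$n_0\le4^{(\log n)/3}\le\sqrt n$, so $k=n/n_0\ge\sqrt{\e D}$. The
polynomial $\Phi_n$ divides $\Phi_{n_0}(X^k)$. The remaining prime
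factors of $n$ number $O(\log n/\log\log n)$, so
$k\varphi(n_0)=(1+o(1))\varphi(n)$. The claim follows from
Theorem~\ref{thm:coset}.
\end{example}

We return to Theorem~\ref{thm:sil} and ask how much further its constant
could be improved.

\begin{proposition}\label{prop:best}
Let $C^*_\e$ be the largest constant for which Theorem~\ref{thm:sil}
holds. For all sufficiently small $\e$,
\[
  \e/80\le C_\e^*\ll\sqrt{\e\log(1/\e)} .
\]
If Lehmer's conjecture is true, then $C_\e^*\gg\sqrt{\e/\log(1/\e)}$.
\end{proposition}

\begin{proof}
The first lower bound is Theorem~\ref{thm:linear}. For the upper bound,
choose integers $k\asymp(\e\log(1/\e))^{-1/2}$ and
$T\asymp(\e^{-1}\log(1/\e))^{1/2}$ with $d=kT\le1/\e$, and let
$R=(2\Psi_k/k)^T$. Then $\deg R<d$ and $R(1)=2^T$. For $|x|\le\frac12$
we have $|R(e^{2\pi ix})|\le2^T$, and $|R(e^{2\pi ix})|\le1$ if also
$|x|\ge1/k$.

Let $g=X^d+\sum_{i<d}g_iX^i$, where $g_i$ is the least integer congruent
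to $2$ modulo $4$ that is at least the coefficient of $X^i$ in $R$. Then
$m=g(1)\ge2^T$, and $|g|\le(4d+2)\max\{1,|R|\}$ on the unit circle. By
Jensen's formula,
\[
  \frac{\log M(g)}{\log m}\le\frac{\log(4d+2)}{T\log2}+\frac2k
  \ll\sqrt{\e\log(1/\e)} .
\]
For any $n\ge2$, the polynomial $g(X^n)$ is Eisenstein at $2$, has
degree at most $n/\e$ and measure $M(g)$, and is divisible by $X^n-1$
modulo $m$. This proves the upper bound.

Finally, let $f$ be as in Theorem~\ref{thm:sil}, and let
$F=\prod_{f(\a)=0}(X-\a^n)$. By Lemma~\ref{lem:common},
$|F(1)|\ge m^{n/2}$. Lemma~\ref{lem:fejer} with
$t=n(\log m)/(2D)\ge\e/3$ gives
\[
  \log M(f)\gg\min\bigl\{\log m,\ \e(\log m)^2/\log(1/\e)\bigr\}.
\]
If the minimum is $\log m$, we are done. Otherwise take the geometric
mean with the conjectured bound $\log M(f)\gg1$.
\end{proof}

\section{Proof of Proposition~\ref{prop:disc}}
\label{sec:proof}

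The product of the differences $x-y$ over a Galois orbit of pairs with
$x\ne y$ is a nonzero rational integer. Since $\mu$ is Galois invariant,
it follows that
\begin{equation}\label{eq:prod}
  \sum_pI_p(\mu)\log p=\sum_{x\ne y}\mu(x)\mu(y)\log|x-y| .
\end{equation}
Galois invariance also gives $h(\mu)=\sum_x\mu(x)\log^+|x|$.

Write $x=e^{a+i\phi}$ and $y=e^{b+i\psi}$, and put
$z=e^{-|a-b|+i(\phi-\psi)}$. Then $|z|\le1$ and
$|x-y|=\max\{|x|,|y|\}\,|1-z|$. We smooth the singularity at $z=1$ as
in~\cite{Sil}. For $\tau>0$,
\[
  e^\tau|1-e^{-\tau}z|^2-|1-z|^2=(e^\tau-1)(1-e^{-\tau}|z|^2)\ge0 .
\]
Hence
\begin{equation}\label{eq:smooth}
  \log|x-y|\le\log^+|x|+\log^+|y|+\frac\tau2+W(x,y),
\end{equation}
where
\[
  W(x,y)=\log|1-e^{-\tau}z|
  =-\sum_{j=1}^\infty\frac{e^{-j\tau}}je^{-j|a-b|}\cos j(\phi-\psi).
\]
For each $j\ge1$ we have
\begin{multline*}
  \sum_{x,y}\mu(x)\mu(y)e^{-j|a-b|}\cos j(\phi-\psi)\\
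  =2j\int_{-\infty}^\infty e^{-2ju}
  \biggl|\sum_{|x|<e^u}\mu(x)x^j\biggr|^2du\ge0 .
\end{multline*}
So $\sum_{x,y}\mu(x)\mu(y)W(x,y)\le0$. With $\kappa=\kappa(\mu)$, the
diagonal terms of this sum contribute $\kappa\log(1-e^{-\tau})$.
Combining this with \eqref{eq:prod} and~\eqref{eq:smooth}, we find that
\[
  \sum_pI_p(\mu)\log p\le2h(\mu)+\frac\tau2-\kappa\log(1-e^{-\tau}).
\]
Take $\tau=\log(1+2\kappa)$. Since $\kappa\le1$, the last two terms add
up to at most
\[
  \kappa+\kappa\log\frac{1+2\kappa}{2\kappa}
  \le\kappa\log\frac{3e}{2\kappa}\le\kappa\log\frac5\kappa .
\]
This proves Proposition~\ref{prop:disc}.\qed

\end{document}
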